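\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Fb}{\overline F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Nonmatrix varieties]{Nonmatrix varieties of noncommutative Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shestakov and Bittencourt characterized the nonmatrix varieties among the locally admissible, unitary closed varieties of noncommutative Jordan algebras of characteristic $0$. We prove a stronger characterization for all homogeneous locally admissible varieties over any field of characteristic $\neq2$, and show that none of the remaining hypotheses can be omitted. Such a variety is nonmatrix if and only if it contains neither the symmetric $2\times2$ matrices nor a scalar mutation of the $2\times 2$ matrices, and if and only if the commutators and associators generate a nilpotent ideal in each of its finitely generated algebras. Four questions of Shestakov and Bittencourt are answered along the way.
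\end{abstract}

\maketitle

\section{Introduction}

The varieties of associative algebras which omit the matrix algebra $M_2(F)$ are known as \emph{nonmatrix} varieties. Their study was begun by V.\,N.\,Latyshev \cite{Lat}. They were characterized in terms of identities and of nilpotent and algebraic elements in \cite{MPR}, and recently, over commutative rings of scalars, in \cite{MY}.

I.\,P.\,Shestakov and V.\,S.\,Bittencourt \cite{SB} carried the theory over to alternative and Jordan algebras, and further to \emph{locally admissible} varieties. These are the varieties of noncommutative Jordan algebras in which all anticommutative algebras are locally nilpotent \cite{Sh1971}. Let $H_2(F)$ be the Jordan algebra of symmetric $2\times2$ matrices over a field $F$, and let $\Fb$ be the algebraic closure of $F$. For an associative algebra $B$ and a scalar $\lambda$, the \emph{mutation} $B^{(\lambda)}$ is the space $B$ with the product $\lambda xy+(1-\lambda)yx$. Consider the following conditions on a variety $\V$ of noncommutative Jordan algebras over $F$:
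\begin{enumerate}
\item $\V$ contains neither $H_2(F)$ nor any of the algebras $M_2(\Fb)^{(\lambda)}$, $\lambda\in\Fb$;
\item $\V$ satisfies $(x,y,z)^n=0$ and $[x,y]^m=0$ for some $n,m$;
\item in every finitely generated $A\in\V$, the ideal generated by all commutators and associators is nilpotent;
\item in every $A\in\V$, the nilpotent elements form an ideal;
\item in every $A\in\V$, each nilpotent element generates a nil ideal;
\item in every $A\in\V$, a sum of two nilpotent elements is nilpotent;
\item every $A\in\V$ generated by finitely many algebraic elements is finite dimensional;
\item every simple algebra in $\V$ is a field.
\end{enumerate}
Condition (8) is one of the forms of the definition of a nonmatrix locally admissible variety in \cite{SB}. The main result of that paper \cite[Theorem 3.6]{SB} assumes that $F$ has characteristic $0$ and that $\V$ is locally admissible and closed under adjoining a unit. It gives the equivalence of (2), (4)--(8) and a weak form of (3), in which commutators and associators are multiplied in the adjoint Jordan algebra $A^{(+)}$ rather than in $A$.

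In this paper we prove that \emph{conditions {\rm(1)--(8)} are equivalent for every homogeneous locally admissible variety over any field of characteristic $\ne2$} (Theorem \ref{main}). Over an infinite field homogeneity is automatic. Thus the unit and characteristic $0$ are not needed, condition (3) holds in full, and the nonmatrix property is detected by $2\times2$ matrices. The statement becomes false if any of its three hypotheses is dropped; in fact, (7) implies local admissibility. We also find all implications among (2), (4), (5), (6) for homogeneous varieties which need not be locally admissible (Theorem \ref{general}).

The proofs settle four questions from \cite{SB}. In a homogeneous locally admissible variety, the nil radical of a finitely generated algebra $A$ is nilpotent whenever $A^{(+)}$ is a $PI$-algebra, strongly prime Kokoris algebras are commutative in positive characteristic as well, and simple Kokoris algebras are fields. Moreover, no such variety contains the $16$-dimensional Cayley--Dickson algebra. These are the questions stated after Theorems 3.4 and 3.5 and Questions 4.6 and 4.4 in the arXiv version of \cite{SB}, whose numbering we use.

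\section{Jordan algebras}

Except in Example \ref{char2}, $F$ is a field of characteristic $\ne2$. A variety $\V$ is \emph{homogeneous} if the multihomogeneous components of its identities are again identities. In that case $C\otimes_FA\in\V$ for every $A\in\V$ and every associative commutative $F$-algebra $C$. An algebra over an extension of $F$ is said to lie in $\V$ if it does so as an $F$-algebra.

A Jordan algebra $J$ is \emph{strongly prime} if it is prime and nondegenerate, and an ideal $P$ of $J$ is strongly prime if $J/P$ is. It is a \emph{$PI$-algebra} if it satisfies an identity which fails in some special Jordan algebra. We will use the following results. Parts (a)--(d) are due to Zelmanov \cite{Z1,Z2,Z3} (see also \cite{MZ}). Part (e) is due to Medvedev \cite{Med}, and for special algebras to Shestakov \cite{Sh1983}.

\begin{thm}\label{jordan}
Let $J$ be a Jordan algebra.
\begin{itemize}
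\item[(a)] The McCrimmon radical $\M(J)$ is locally nilpotent and equals the intersection of the strongly prime ideals of $J$.
\item[(b)] If $J$ is strongly prime and $PI$, then it is a central order in a simple unital algebra which, over its center, is finite dimensional or is the algebra of a nondegenerate symmetric bilinear form.
\item[(c)] If $J$ is strongly prime and not $PI$, then there is a prime associative algebra $\mathcal R$, not $PI$, with maximal left ring of quotients $Q$, such that $J$ is a subalgebra of $Q^{(+)}$ containing either $\mathcal R$ or the set $H(\mathcal R,*)$ of symmetric elements for an involution of $\mathcal R$.
\item[(d)] If $J$ is finitely generated and algebraic of bounded degree, then it is finite dimensional.
\item[(e)] If $J$ is finitely generated and $PI$, then its nil radical is nilpotent.
\end{itemize}
\end{thm}

In case (c) the center $C$ of $Q$ is a field, and $J$ is a $d$-free subset of $Q$ for every $d$ (see \cite[Chapters 3 and 5]{BCM} or \cite[Section 3]{Br}). We need two consequences of this. Let $x\mapsto\bar x$ be a map of a set $S$ onto $J$. A \emph{quasi-polynomial} in $x_1,\dots,x_m\in S$ is a sum $\sum\lambda_ww$, where $w$ runs over the monomials in $\bar x_1,\dots,\bar x_m$ without repeated letters, including $w=1$, and $\lambda_w$ is a $C$-valued function of the variables absent from $w$.

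\begin{thm}[{\cite[Lemma 4.4, Theorem 4.13]{BCM}}]\label{FI}
In the situation of Theorem \ref{jordan}(c):
\begin{itemize}
\item[(a)] a quasi-polynomial which vanishes identically has zero coefficients;
\item[(b)] let $\Theta:S^2\to Q$ satisfy an identity $\sum c_{v,w}\,v\,\Theta(x_i,x_j)\,w=0$, where $c_{v,w}\in C$, $i<j\le m$, and $v,w$ are monomials such that $vw$ contains each of the other $m-2$ variables exactly once. If some $c_{v,1}\neq0$, then $\Theta$ is a quasi-polynomial.
\end{itemize}
\end{thm}

We write the Jordan product as $a\circ b=R_ab$, and let $U(J)$ be the unital algebra generated by the operators $R_a$. Recall \cite{Jac,ZSSS} that $[R_a,R_b]$ is a derivation and that
\begin{gather}
[R_a,R_{b\circ c}]=[R_{a\circ b},R_c]+[R_{a\circ c},R_b],\label{J1}\\
\begin{split}
R_aR_cR_b+R_bR_cR_a+R_{(a\circ b)\circ c}&=R_{a\circ b}R_c+R_{a\circ c}R_b+R_{b\circ c}R_a\\
&=R_cR_{a\circ b}+R_bR_{a\circ c}+R_aR_{b\circ c}.
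\end{split}\label{J2}
\end{gather}
By \eqref{J2}, if $x_1,\dots,x_k$ generate $J$, then the $R_{x_i}$ and $R_{x_i\circ x_j}$ generate $U(J)$. Arguments like the next one go back to Zhevlakov and Skosyrskii (see \cite[Chapter 4]{ZSSS}).

\begin{lem}\label{envelope}
Let $N$ be a nilpotent ideal of a Jordan algebra $J$ generated by $x_1,\dots,x_k$. Then the ideal $\mathcal I$ of $U=U(J)$ generated by $R_N$ is nilpotent.
\end{lem}
\begin{proof}
Put $L=R_N+[R_J,R_N]$. Since $[L,R_J]\subseteq L$, we have $\mathcal I=LU=UL$ and $\mathcal I^m=L^mU$. By \eqref{J1}, $L=R_N+\sum_i[R_{x_i},R_N]$.

For $d\in[R_J,R_N]$ and $n\in N$ we have $dR_n=R_nd+R_{dn}$. Hence the right ideal $P=R_NU$ satisfies $LP\subseteq P$, and $L$ acts on $U/P$ by left multiplication. Here $R_N$ acts as zero, and $[R_a,R_n]$ acts as the operator
\[
\delta(a,n):\ u+P\mapsto R_aR_nu+P.
\]
For $n,n'\in N$ the first equality in \eqref{J2} gives $R_aR_nR_{n'}\in P$, and the second gives $R_aR_nR_a-R_aR_{a\circ n}\in P$. Therefore $R_aR_nR_aR_{n'}\in P$, that is, $\delta(a,n)\delta(a,n')=0$. It follows that the product $\delta(a_1,n_1)\cdots\delta(a_{k+1},n_{k+1})$ is alternating in the $a_j$. In particular it vanishes when all $a_j$ are among $x_1,\dots,x_k$.

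Thus $\mathcal I^{k+1}\subseteq R_NU$, and by induction $\mathcal I^{(k+1)t}\subseteq(R_N)^tU$. This is zero if $N^t=0$.
\end{proof}

\section{Noncommutative Jordan algebras}

In an algebra $A$ put
\[
a\circ b=R_ab=\tfrac12(ab+ba),\qquad \{a,b\}=D_ab=\tfrac12(ab-ba),
\]
and $A^{(+)}=(A,\circ)$. A \emph{noncommutative Jordan algebra} is defined by the identities $(x,y,x)=(x^2,y,x)=0$. Equivalently, $A^{(+)}$ is a Jordan algebra and all $D_a$ are derivations of $A^{(+)}$. Thus
\begin{equation}\label{leib}
[D_a,R_b]=R_{\{a,b\}},\qquad D_{a\circ b}=R_aD_b+R_bD_a.
\end{equation}
Expanding $\{a\circ b,c\circ d\}$ in two ways, we also get
\begin{equation}\label{four}
[R_a,R_c]\{b,d\}+[R_a,R_d]\{b,c\}+[R_b,R_c]\{a,d\}+[R_b,R_d]\{a,c\}=0.
\end{equation}
Such an algebra is power-associative, and its powers agree with those in $A^{(+)}$. It is a \emph{Kokoris algebra} if $A^{(+)}$ is associative. In this section $\V$ is an arbitrary homogeneous variety of noncommutative Jordan algebras.

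By an \emph{algebra of degree two} we will mean a noncommutative Jordan algebra $B$ over an algebraically closed field $K\supseteq F$ such that $B^{(+)}=K\oplus W$ is the Jordan algebra of a nondegenerate symmetric bilinear form $(u,v)$ on a space $W$ with $\dim_KW\geq2$. Examples are $H_2(K)$ and $M_2(K)^{(\lambda)}$. A derivation $D$ of the $K$-algebra $K\oplus W$ kills $1$ and satisfies $w\circ Dw=0$ for $w\in W$, so that $Dw\in W$ and $(w,Dw)=0$. Consequently
\begin{equation}\label{alt}
\{1,B\}=0,\quad \{W,W\}\subseteq W,\quad (\{u,v\},w)\text{ is alternating on }W.
\end{equation}

The cases in the next proof parallel Skosyrskii's classification of strongly prime noncommutative Jordan algebras \cite{Skos}, on which \cite{SB} relies. We argue directly, since we start from an ideal of $A^{(+)}$ rather than of $A$.

\begin{prop}\label{nonass}
Let $A\in\V$, and let $P$ be a strongly prime ideal of $A^{(+)}$ such that $J=A^{(+)}/P$ is not associative. Then $P$ is an ideal of $A$, and $\V$ contains an algebra of degree two.
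\end{prop}
\begin{proof}
Suppose first that $J$ is $PI$. Let $K$ be the algebraic closure of the field of fractions of its center $Z$. By Theorem \ref{jordan}(b), the algebra $\tilde J=K\otimes_ZJ$ is simple and contains $J$. Put $\tilde A=K\otimes_FA$, and let $\varphi:\tilde A^{(+)}\to\tilde J$ be the natural epimorphism, so that $P=A\cap\ker\varphi$.

For $x\in\ker\varphi$ put $\delta_x(b)=\varphi\{x,b\}$. By \eqref{leib},
\[
\delta_x(b^2)=2R_{\varphi b}\delta_x(b),\qquad \delta_{a\circ x}=R_{\varphi a}\delta_x.
\]
By the second formula, for each $u\in U(\tilde J)$ we have $u\delta_x=\delta_{x'}$ with $x'\in\ker\varphi$. Applying the first formula to $x$ and $x'$, we get $[u,R_{\varphi b}]\delta_x(b)=0$. Since $[u,R_{\varphi b}]v=[uv,R_{\varphi b}]-u[v,R_{\varphi b}]$, the operators $[u,R_{\varphi b}]$ kill the whole ideal generated by $\delta_x(b)$. So either $\delta_x(b)=0$, or $R_{\varphi b}$ is central in $U(\tilde J)$. The elements $b$ of the latter kind form a proper subspace, because $\tilde J$ is not associative. A linear map which vanishes outside a proper subspace is zero, so $\delta_x=0$. Hence $\ker\varphi$ is an ideal of $\tilde A$, and $P$ is an ideal of $A$.

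The algebra $\tilde A/\ker\varphi$ lies in $\V$ and has adjoint algebra $\tilde J$. If $\tilde J$ is an algebra of a bilinear form, we are done. Otherwise it is finite dimensional. Let $e$ be a sum of two orthogonal primitive idempotents. Then the Peirce component $\tilde J_1(e)$ is an algebra of a nondegenerate form and has dimension at least $3$ \cite[Chapter V]{Jac}. It remains to check that it is closed under the bracket. Let $a\in\tilde J_1(e)$. As $D_ee=0$, we have $\{e,a\}\in\tilde J_1(e)$, while $D_ae=2e\circ D_ae$ shows that $\{a,e\}\in\tilde J_{1/2}(e)$. Thus $D_ae=0$, and $D_a$ preserves $\tilde J_1(e)$.

Suppose now that $J$ is not $PI$, and take $Q$ and $C$ as in Section 2. Write $\bar a=a+P$ and $\Theta(a,b)=\overline{\{a,b\}}$. In $Q^{(+)}$ we have $[R_x,R_y]w=\frac14[[x,y],w]$, so \eqref{four} is an identity for $\Theta$ of the kind in Theorem \ref{FI}(b). Hence
\[
\Theta(a,b)=\mu\,\bar a\bar b+\mu'\,\bar b\bar a+\alpha(a)\bar b+\beta(b)\bar a+\gamma(a,b)
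\]
with coefficients in $C$. Substitute this in $\Theta(a\circ c,b)=\bar a\circ\Theta(c,b)+\bar c\circ\Theta(a,b)$. By Theorem \ref{FI}(a) we may compare the coefficients of $\bar a\bar b\bar c$, $\bar a\bar b$, $\bar a\bar c$ and $\bar a$. They give, respectively, $\mu+\mu'=0$, $\alpha=0$, $\beta=0$ and $\gamma=0$. So $\Theta(a,b)=\mu[\bar a,\bar b]$, and $a\mapsto\bar a$ is a homomorphism $A\to Q^{(\lambda)}$, where $\lambda=\frac12+\mu$. In particular, $P$ is an ideal of $A$.

If $\mu=0$, then $J\in\V$. As $J$ is not $PI$, $\V$ contains all special Jordan algebras, among them $H_2(\Fb)$. If $\mu\ne0$, then $CJ$ is an associative subalgebra of $Q$, and $(CJ)^{(\lambda)}$ lies in $\V$ as an image of $C\otimes_FA$. By Theorem \ref{FI}(a), $CJ$ satisfies no multilinear identity over $C$, so it generates the variety of all associative $C$-algebras. Mutation commutes with forming products, subalgebras and images. Therefore $M_2(\overline C)^{(\lambda)}\in\V$.
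\end{proof}

Associative quotients of $A^{(+)}$ are controlled by the two-dimensional Lie algebra $\bb$ with basis $h,e$ and product $he=-eh=e$.

\begin{lem}\label{engel}
If $\bb\notin\V$, then $\V$ satisfies an identity
\begin{equation}\label{E}
D_z^mx=\sum_{i=1}^mu_i(x,z)\circ z^i,
\end{equation}
where $u_i$ is homogeneous of degree $1$ in $x$ and of degree $m-i$ in $z$.
\end{lem}
\begin{proof}
Let $\Phi$ be the $\V$-free algebra on $x,z$. The subspace $\Phi\circ\Phi$ is an ideal by \eqref{leib}. Factor out this ideal and all monomials of degree at least $2$ in $x$. The quotient is anticommutative and is spanned by the elements $z$ and $D_z^mx$, $m\ge0$, which have distinct multidegrees. If they were all nonzero, then $z\mapsto h$, $D_z^mx\mapsto e$ would define an epimorphism onto $\bb$. So, by homogeneity, $D_z^mx\in\Phi\circ\Phi$ for some $m$, and the component of the appropriate multidegree gives \eqref{E}.
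\end{proof}

\begin{prop}\label{ass}
Let $A\in\V$, and let $P$ be an ideal of $A^{(+)}$ such that $A^{(+)}/P$ is an associative domain and $\{A,A\}\not\subseteq P$. Then $\bb\in\V$. If, moreover, $F$ has characteristic $p>0$, then condition {\rm(4)} fails in $\V$.
\end{prop}
\begin{proof}
Let $K$ be the field of fractions of $A^{(+)}/P$. The associator ideal of $(K\otimes_FA)^{(+)}$ is invariant under derivations, so it is an ideal of $K\otimes_FA$. The quotient $B\in\V$ is a Kokoris algebra with a $K$-linear epimorphism $\varphi:B^{(+)}\to K$. The alternating form $\beta(a,b)=\varphi\{a,b\}$ is nonzero, and
\begin{equation}\label{beta}
\beta(a,b\circ c)=\varphi(b)\beta(a,c)+\varphi(c)\beta(a,b).
\end{equation}
Take $c$ with $\varphi(c)=1$ and put $c'=2c-c^2$. Then $\varphi(c')=1$ and $\beta(B,c')=0$. Hence $\beta$ is nonzero on $\mathfrak m=\ker\varphi$, and we can choose $x,y\in\mathfrak m$ with $\beta(y,x)=1$.

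Put $z=x\circ y$ and $\psi(a)=\beta(y,a)$. By \eqref{leib} and \eqref{beta}, for every $a\in B$
\[
\psi(D_za)=\psi\bigl(x\circ\{y,a\}+y\circ\{x,a\}\bigr)=\psi(x)\beta(y,a)+\psi(y)\beta(x,a)=\psi(a).
\]
Thus $\psi(D_z^mx)=1$ for all $m$. On the other hand, since $B^{(+)}$ is associative, $B\circ z^i\subseteq\mathfrak m\circ\mathfrak m$ for $i\ge1$, and $\psi(\mathfrak m\circ\mathfrak m)=0$. So $B$ satisfies no identity \eqref{E}, and $\bb\in\V$.

In characteristic $p$ we have $\{x^p,B\}=0$, so $Kx^p+x^p\circ B$ is an ideal of $B$ contained in $\mathfrak m$. Modulo this ideal $x$ is nilpotent, but $\{y,x\}$ is not, because $\varphi\{y,x\}=1$.
\end{proof}

\begin{thm}\label{radical}
Let $\bb\notin\V$ and $A\in\V$. Then every strongly prime ideal $P$ of $A^{(+)}$ is an ideal of $A$, and hence so is $\M(A^{(+)})$. If $A^{(+)}/P$ is associative, then $A/P$ is commutative.
\end{thm}
\begin{proof}
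A prime associative commutative algebra is a domain. So the claim follows from Propositions \ref{nonass} and \ref{ass} and Theorem \ref{jordan}(a).
\end{proof}

A prime noncommutative Jordan algebra $A$ is called strongly prime if no nonzero ideal of $A$ lies in $\M(A^{(+)})$.

\begin{cor}\label{kokoris}
Let $\bb\notin\V$; for instance, let $\V$ be locally admissible. Then the commutators of any Kokoris algebra in $\V$ generate a nil ideal, and every strongly prime Kokoris algebra in $\V$ is associative and commutative.
\end{cor}

For unitary closed locally admissible varieties of characteristic $0$, the second assertion is \cite[Theorem 3.5]{SB}. An analogue of the first for solvable Poisson algebras is proved in \cite{SU}.

\begin{thm}\label{general}
Let $\V$ be any homogeneous variety of noncommutative Jordan algebras.
\begin{itemize}
\item[(a)] Condition {\rm(6)} holds if and only if $\V$ contains no algebra of degree two. In this case, for every $A\in\V$, the radical $\M(A^{(+)})$ is the set of all nilpotent elements and $A^{(+)}/\M(A^{(+)})$ is associative.
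\item[(b)] We have $(2)\Rightarrow(4)\Leftrightarrow(5)\Rightarrow(6)$. In characteristic $0$ also $(6)\Rightarrow(4)$, and in positive characteristic also $(4)\Rightarrow(2)$.
\item[(c)] If $\bb\notin\V$, then {\rm(2), (4), (5), (6)} are equivalent.
\end{itemize}
\end{thm}
\begin{proof}
An algebra of degree two contains isotropic vectors $u,v\in W$ with $(u,v)=\frac12$. Then $u^2=v^2=0$ and $(u+v)^2=1$, so (6) fails. If $\V$ contains no such algebra, then by Proposition \ref{nonass} and Theorem \ref{jordan}(a) the quotient of $A^{(+)}$ by the nil ideal $\M(A^{(+)})$ is a subdirect product of associative domains. This proves (a).

Observe that, in the presence of (6), condition (2) is equivalent to
\begin{equation}\label{star}
\{A,A\}\subseteq\M(A^{(+)})\quad\text{for all }A\in\V.
\end{equation}
Indeed, (2) implies \eqref{star} by (a). Conversely, under \eqref{star} the radical $\M(A^{(+)})$ is a nil ideal of $A$ with an associative commutative quotient, and we get (2) by taking $A$ free of rank $3$.

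$(2)\Rightarrow(4)$. By the observation, it is enough to exclude algebras $K\oplus W$ of degree two. In such an algebra (2) forces $(D_uv,D_uv)=0$ for all $u,v\in W$. Linearizing in $v$ and using \eqref{alt}, we get $(D_u^2v,w)=0$ for all $w\in W$, so $D_u^2v=0$. For orthonormal $u,v$ this gives $u(uv)=u\circ\{u,v\}+D_u^2v=0$. Hence $(u,u,v)=v$, which is not nilpotent, a contradiction.

$(4)\Leftrightarrow(5)$ holds because a sum of nil ideals is nil, and $(4)\Rightarrow(6)$ is clear.

$(6)\Rightarrow(4)$ in characteristic $0$. The associator ideal of $A^{(+)}$ is an ideal of $A$, and it is nil by (a). So we may assume that $A^{(+)}$ is associative. Its nil radical is then invariant under derivations, as in any associative commutative algebra of characteristic $0$.

Finally, suppose that (6) holds and (2) fails. Then \eqref{star} fails, so for some $A\in\V$ a strongly prime ideal $P$ of $A^{(+)}$ does not contain $\{A,A\}$. By (a), $A^{(+)}/P$ is an associative domain. Proposition \ref{ass} shows that $\bb\in\V$, and that (4) fails in positive characteristic. This completes (b) and (c).
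\end{proof}

\begin{example}
The variety of all Kokoris algebras satisfies (6). It does not satisfy (2), since it contains $F[x,y]$ with the Poisson bracket $\{y,x\}=1$. So $(4)\not\Rightarrow(2)$ in characteristic $0$ and $(6)\not\Rightarrow(4)$ in positive characteristic. The list of implications in (b) is therefore complete.
\end{example}

\section{Locally admissible varieties}

From now until the end of the proof of Theorem \ref{main}, $\V$ is homogeneous and locally admissible. In particular, $\bb\notin\V$. If $\Phi$ is the $\V$-free algebra of rank $k$, then $\Phi/(\Phi\circ\Phi)$ is anticommutative, hence nilpotent of some index $n(k)$. So every monomial $w\in\Phi$ of degree at least $n(k)$ can be written as
\begin{equation}\label{LA}
w=\sum\alpha_i\,u_i\circ v_i,\qquad\alpha_i\in F,
\end{equation}
where $u_i,v_i$ are monomials and $u_iv_i$ has the same multidegree as $w$. By induction on the degree, \emph{if $A\in\V$ is finitely generated, then so is $A^{(+)}$} \cite[Lemma 3.1]{SB}.

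The next lemma refines \cite[Lemma 3.2]{SB} by counting only the factors which lie in a given ideal.

\begin{lem}\label{weight}
Let $S$ be a subalgebra of $A\in\V$, and $N$ an ideal of $S$. Let $M'\subseteq M$ be subspaces of $A$, invariant under left and right multiplication by $S$, such that $N\circ M\subseteq M'$. Let $z_1,\dots,z_k\in S$, where $z_1,\dots,z_r\in N$. Consider a product, in any order and with any parentheses, of one element $y\in M$ and of copies of the $z_i$. If $z_1,\dots,z_r$ occur in it at least $n(k+1)$ times in total, then it lies in $M'$.
\end{lem}
\begin{proof}
Use induction on the number of factors. By \eqref{LA}, the product is a linear combination of elements $u\circ v$, where the monomial $u\in M$ involves $y$ and $v$ is a monomial in the $z_i$. If $v$ involves one of $z_1,\dots,z_r$, then $v\in N$ and $u\circ v\in M'$. Otherwise $u$ is a shorter product with the same number of occurrences of $z_1,\dots,z_r$. Then $u\in M'$, and again $u\circ v\in M'$.
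\end{proof}

\begin{thm}\label{nilp}
Let $A\in\V$ be finitely generated, and let $N$ be an ideal of $A$ such that $N^{(+)}$ is nilpotent. Then the multiplications by elements of $N$ generate a nilpotent ideal $\mathcal N$ in the multiplication algebra of $A$. In particular, $N$ is nilpotent.
\end{thm}
\begin{proof}
Let $x_1,\dots,x_k$ generate $A^{(+)}$, and put $U=U(A^{(+)})$. Let $\mathcal I$ and $\mathcal C$ be the ideals of $U$ generated by $R_N$ and by $[U,U]$. By \eqref{leib}, commutation with $D_a$ is a derivation of $U$ which preserves $\mathcal I$ and $\mathcal C$. So if $M$ is an ideal of $A$, then $\mathcal IM$ and $\mathcal CM$ are ideals too. By Lemma \ref{envelope}, $\mathcal I$ is nilpotent. It therefore suffices to show, for each ideal $M$, that some power of $\mathcal N$ maps $M$ into $\mathcal IM$.

On $M/\mathcal IM$ we have $R_N=0$. Hence \eqref{leib} gives, for $n\in N$ and $a\in A$,
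\begin{equation}\label{lin}
[D_n,R_a]=0,\qquad R_aD_n=D_{a\circ n}\qquad\text{on }M/\mathcal IM.
\end{equation}
Thus on this space $D_N$ is a left $U$-module whose elements commute with $U$. For $u,v\in U$ we obtain $v(uD_n)=(uD_n)v=uvD_n$, so $D_n\mathcal C=\mathcal CD_n=0$ there. Consequently the ideal $M'=\mathcal IM+\mathcal CM$ satisfies $\mathcal NM'\subseteq\mathcal IM$.

On $M/M'$ the algebra $U$ acts through $U/\mathcal C$, which is finitely generated and commutative, hence Noetherian. By \eqref{leib}, all operators $D_a$ on $M/M'$ lie in the left $U/\mathcal C$-module generated by $D_{x_1},\dots,D_{x_k}$. By \eqref{lin}, $D_N$ is a submodule, so it is generated by finitely many operators $D_{n_1},\dots,D_{n_r}$, $n_j\in N$. Thus $\mathcal N$ acts on $M/M'$ as the ideal generated by these $r$ operators.

It follows that, modulo $M'$, every element of $\mathcal N^mM$ is a linear combination of products of one element of $M$ and of copies of the $x_i$ and $n_j$, in which the $n_j$ occur at least $m$ times. By Lemma \ref{weight}, $\mathcal N^mM\subseteq M'$ for $m=n(k+r+1)$. Hence $\mathcal N^{m+1}M\subseteq\mathcal IM$, as required. The last assertion holds because an algebra whose multiplication operators generate a nilpotent algebra is nilpotent.
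\end{proof}

Together with Theorem \ref{jordan}(e), this gives the following corollary. It was proved in \cite[Theorem 3.4]{SB} for varieties in which all anticommutative algebras are nilpotent.

\begin{cor}\label{nilrad}
If $A\in\V$ is finitely generated and $A^{(+)}$ is a $PI$-algebra, then the nil radical of $A$ is nilpotent.
\end{cor}

\begin{cor}\label{simple}
If $A\in\V$ is simple, then $\M(A^{(+)})=0$. Every simple Kokoris algebra in $\V$ is a field.
\end{cor}
\begin{proof}
If $\M(A^{(+)})\ne0$, then $\M(A^{(+)})=A$ by Theorem \ref{radical}. For a finitely generated subalgebra $B$, the algebra $B^{(+)}$ is then finitely generated and locally nilpotent, hence nilpotent. By Theorem \ref{nilp}, $B$ is nilpotent. But a simple algebra cannot be locally nilpotent \cite[Proposition 7.1]{ZSSS}. The second assertion now follows from Corollary \ref{kokoris}.
\end{proof}

A second application of Lemma \ref{weight} plays the role of Lie's theorem and produces $2\times2$ matrices.

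\begin{prop}\label{matrix}
If $\V$ contains an algebra of degree two, then it contains $H_2(F)$ or $M_2(\Fb)^{(\lambda)}$ for some $\lambda\in\Fb$.
\end{prop}
\begin{proof}
Let $B=K\oplus W\in\V$ be of degree two. A $K$-subalgebra containing $1$ has the form $K\oplus E$ with $E\subseteq W$. By its \emph{rank} we mean the rank of the bilinear form on $E$. By \eqref{alt}, the kernel of the form on $E$ is an ideal of $K\oplus E$.

Take orthonormal $u,v\in W$. The $F$-subalgebra generated by $1,u,v$ has a finitely generated adjoint Jordan algebra. So it lies in $K\oplus W_1$ for a finite dimensional $K$-subspace $W_1\subseteq W$. Its $K$-span $A$ is therefore a finite dimensional $K$-subalgebra of rank at least $2$.

Among the $K$-subalgebras of $A$ which contain $1$ and have rank at most $1$, choose a maximal one, $S=K\oplus E$. Then $S\neq A$. Let $z_1,\dots,z_r$ be a basis of the kernel $N$ of the form on $E$, and write $E=N+Kh$. Let $M/S$ be a minimal nonzero $K$-subspace of $A/S$ invariant under multiplication by $S$. Since $E\circ A\subseteq S$, the space $M/S$ is irreducible for the unital $K$-algebra of operators generated by $D_{z_1},\dots,D_{z_r},D_h$. By Lemma \ref{weight} with $M'=S$ and $z_{r+1}=h$, the operators $D_{z_1},\dots,D_{z_r}$ generate a nilpotent ideal of this algebra. So they act on $M/S$ as zero. Since $D_h$ has an eigenvector, $\dim_KM/S=1$.

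Thus $M=S+Kf$ with $f\in W$, and $M$ is a subalgebra because $f^2\in K$. Its rank is at least $2$ by the choice of $S$. It is at most $3$, since adding one vector raises the rank by at most $2$. Factoring out the kernel of the form, we get an algebra $K\oplus W'\in\V$ of degree two with $\dim W'=2$ or $3$.

If $\dim W'=2$, the bracket is zero by \eqref{alt}. The algebra is then $H_2(K)$, which contains $H_2(F)$. If $\dim W'=3$, identify the adjoint algebra with $M_2(K)^{(+)}$ and $W'$ with the matrices of trace zero. The alternating trilinear form $(\{u,v\},w)$ is a multiple of the nonzero form $([u,v],w)$ given by the matrix commutator. So $\{u,v\}=\mu[u,v]$ for some $\mu\in K$, and the algebra is $M_2(K)^{(\lambda)}$ with $\lambda=\frac12+\mu$.

In the last case substitute $z=e_{11}$, $x=e_{12}$ in \eqref{E}. The left side is $\mu^me_{12}$, and the right side is $g(\mu)e_{12}$ for a polynomial $g\in F[t]$ of degree less than $m$. Hence $\lambda\in\Fb$, and $M_2(\Fb)^{(\lambda)}\in\V$.
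\end{proof}

We are ready to prove the main result.

\begin{thm}\label{main}
Let $\V$ be a homogeneous locally admissible variety of noncommutative Jordan algebras over a field of characteristic $\ne2$. Then conditions {\rm(1)--(8)} of the Introduction are equivalent.
\end{thm}
\begin{proof}
Conditions (2), (4), (5), (6) are equivalent by Theorem \ref{general}(c).

\smallskip
$(1)\Leftrightarrow(6)$. The algebras $H_2(\Fb)=\Fb\otimes_FH_2(F)$ and $M_2(\Fb)^{(\lambda)}$ are of degree two. So, by Proposition \ref{matrix}, (1) says that $\V$ contains no algebra of degree two. Apply Theorem \ref{general}(a).

\smallskip
$(2)\Rightarrow(3)$. Let $A\in\V$ be finitely generated. By Theorem \ref{general}(a) and \eqref{star}, $\M(A^{(+)})$ is a nil ideal of $A$ which contains all commutators and associators. Theorem \ref{general}(a), applied to the free algebra of rank $3$, also shows that some power of the associator is an identity of $A^{(+)}$. This identity fails in the special algebra $H_2(F)$, so $A^{(+)}$ is $PI$. Now (3) follows from Corollary \ref{nilrad}.

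\smallskip
$(3)\Rightarrow(7)$. Let $A$ be generated by finitely many algebraic elements, and let $N$ be the nilpotent ideal from (3). The associative commutative algebra $A/N$ is finite dimensional, so $A$ is algebraic of bounded degree. Since $A^{(+)}$ is finitely generated, Theorem \ref{jordan}(d) applies.

\smallskip
$(7)\Rightarrow(6)$. We argue as in \cite{SB}. If $a,b\in A$ are nilpotent, then $t\otimes a$ and $t\otimes b$ generate a finite dimensional subalgebra of $F[t]\otimes_FA$. Its elements $t^n\otimes(a+b)^n$ are linearly dependent, so one of them is zero.

\smallskip
$(2)\Rightarrow(8)$. For a simple $A\in\V$ we have $\M(A^{(+)})=0$ by Corollary \ref{simple}. By Theorem \ref{general}(a) and \eqref{star}, $A$ is associative and commutative, hence a field.

\smallskip
$(8)\Rightarrow(1)$. The algebras listed in (1) are simple and are not fields.
\end{proof}

Let us show that each hypothesis of the theorem is needed. Local admissibility is in fact forced by one of the conditions.

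\begin{cor}\label{sharp}
A homogeneous variety of noncommutative Jordan algebras satisfies {\rm(7)} if and only if it is locally admissible and satisfies {\rm(1)}.
\end{cor}
\begin{proof}
Let $\Phi$ be a free algebra of finite rank in a variety with (7). The graded algebra $\Phi/(\Phi\circ\Phi)$ is generated by elements of square zero. So it is finite dimensional, hence nilpotent, and the variety is locally admissible. The rest follows from Theorem \ref{main}.
\end{proof}

For instance, the variety of Lie algebras satisfies (1), (2) and (4)--(6), but not (7).

\begin{example}
Homogeneity cannot be dropped. As noted in \cite{MY}, for a finite field $F$ the variety generated by $M_2(F)$ is locally finite, so it satisfies (7). It is associative, hence locally admissible, and (6) fails in it.
\end{example}

\begin{example}\label{char2}
The theorem is false in characteristic $2$, where anticommutativity is understood as $x^2=0$. Let $F$ be infinite of characteristic $2$, and let $A$ have basis $1,u,v$ with $u^2=v^2=0$, $uv=vu=1$. Then $(\alpha+\beta u+\gamma v)^2=\alpha^2$, so $A$ satisfies $(x,y,x)=(x^2,y,x)=0$. The variety $\V$ generated by $A$ satisfies $(x+y)^2=x^2+y^2$, and therefore (6). Condition (4) fails in $A$.

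To see that $\V$ is locally admissible, realize its free algebra $\Phi$ of rank $k$ by generic elements $x_i=\alpha_i+w_i$, where $w_i=\beta_iu+\gamma_iv$. The products $c_{ij}=w_iw_j$ are scalars, and $\Phi\subseteq T+\sum Tw_i$ for $T=F[\alpha_i,c_{ij}]$. The ring $T$ is a finite module over the unital subalgebra $Z$ generated by the elements $x_i^2=\alpha_i^2$ and $(x_ix_j)^2=\alpha_i^2\alpha_j^2+c_{ij}^2$. As $Z$ is Noetherian, $\Phi$ is a finite $Z$-module. Its quotient by the ideal generated by these squares is thus finite dimensional and graded, hence nilpotent.
\end{example}

\begin{example}
The mutations are needed in (1). Let $\lambda\in\Fb$, $\lambda\ne\frac12$, and let $\sum_{i=0}^df_it^i$ be the minimal polynomial of $\gamma=(2\lambda-1)^2$ over $F$. Define operators
\[
X_ja=\{b_j,\{a,c_j\}\},\qquad Y_ja=(a\circ b_j)\circ c_j-a\circ(b_j\circ c_j).
\]
In $M_2(\Fb)^{(\lambda)}$ we have $X_j=\gamma Y_j$, so this algebra satisfies the multilinear identity $\sum f_iX_1\cdots X_iY_{i+1}\cdots Y_d=0$. In an anticommutative algebra the identity reads $X_1\cdots X_d=0$ and implies nilpotency. So it defines a locally admissible variety. The product $Y_1\cdots Y_d$ is not identically zero on any algebra listed in (1). Hence this variety omits $H_2(F)$, and it contains $M_2(\Fb)^{(\lambda')}$ only if $(2\lambda'-1)^2$ is conjugate to $\gamma$ over $F$.
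\end{example}

We finish with the answer to \cite[Question 4.4]{SB}.

\begin{prop}
Let $A_n$ be a simple algebra of dimension $2^n$ given by the Cayley--Dickson process. If $n\geq4$, then no homogeneous locally admissible variety contains $A_n$.
\end{prop}
\begin{proof}
By Lemma \ref{engel}, it suffices to show that $\Fb\otimes_FA_4$ satisfies no identity \eqref{E}. This algebra consists of pairs of octonions with the product $(a,b)(c,d)=(ac-\bar db,\,da+b\bar c)$. Take orthogonal octonions $a,b$ of trace zero with $a^2=-1$, $b^2=1$, and let $H$ be the quaternion subalgebra they generate. Put $z=(a,b)$, so that $z^2=0$. For $x=(c,d)\in H^\perp\oplus H^\perp$ we have
\[
z\circ x=0,\quad D_zx=(ac-bd,\,-ad-bc),\quad D_z^2x=(-2a(bd),\,2a(bc)).
\]
So $D_z$ is invertible on $H^\perp\oplus H^\perp$. For an eigenvector $x$ of $D_z$ in this space, the left side of \eqref{E} is nonzero and the right side is zero.
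\end{proof}

\section{Open questions}

By Theorem \ref{general}, $(6)\Rightarrow(1)$ for every homogeneous variety. Our proof of the converse uses local admissibility.

\begin{question}
Does every homogeneous variety containing an algebra of degree two contain $H_2(F)$ or $M_2(K)^{(\lambda)}$ for some extension $K$ of $F$ and some $\lambda\in K$?
\end{question}

For nonhomogeneous associative varieties over finite fields, only condition (7) has to be removed from the list \cite{MY}.

\begin{question}
Which of the conditions (1)--(6) and (8) remain equivalent for nonhomogeneous locally admissible varieties over a finite field?
\end{question}

\end{document}
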